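\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Tabulating quartic and quintic fields]{Tabulating quartic and quintic fields in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a deterministic algorithm which lists the quartic and quintic number fields of absolute discriminant at most $X$ in time $X (\log X)^{O(1)}$; this is optimal up to the logarithmic factor. We also show how to draw a uniformly random primitive field from this list in expected time $(\log X)^{O(1)}$, apart from a bounded expected number of integer factorizations.
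\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n \geq 2$ and $X \geq 2$ be integers, and let $\cF_n(X)$ be the finite set of isomorphism classes of number fields $F$ of degree $n$ whose discriminant satisfies $|D_F| \leq X$. To \emph{tabulate} $\cF_n(X)$ is to produce a list containing, for each of these classes, exactly one multiplication table for the ring of integers $\cO_F$. When $n \leq 5$ and $X$ is large, such a list has $\gg X$ entries \cite{Dav71, Bha05, Bha10}. One would like to produce it in a time comparable to its length.

The standard method goes back to Hunter \cite{Hun57}. It searches for the minimal polynomial of a small element of $\cO_F$, and examines on the order of $X^{(n+2)/4}$ polynomials (compare \cite{Sch95}). For cubic fields, Belabas \cite{Bel97} obtained an essentially linear running time by searching instead through reduced binary cubic forms. Quartic fields can be built from their cubic resolvents by Kummer theory \cite{Coh03}, but this calls for class group and unit computations in each resolvent field, for which no classical polynomial time algorithm is known. Kummer theory does not reach quintic fields with insoluble Galois group, and as far as we know the exponent $7/4$ of Hunter's method has remained the best available for $n = 5$. We refer to \cite{Coh02} for a survey.

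Bhargava \cite{Bha04, Bha08} found the analogues of binary cubic forms in degrees $4$ and $5$. In each case there is a representation $V$ of a group $G$, defined over $\bZ$, together with an injection
\[ \{ \text{number fields of degree } n \} / \cong \ \hookrightarrow \ G(\bZ) \backslash V(\bZ) \]
which preserves discriminants. This raises the problem of whether quartic and quintic fields can be tabulated as quickly as cubic fields, and it is this problem that we solve here.

Reduction theory places a representative of each relevant orbit in one of $(\log X)^{O(1)}$ rectangular boxes in $V(\bR)$, each of volume $O(X)$. However, it is too expensive to list the lattice points in these boxes. The boxes coming from the cusp have some very short sides, and so contain many more lattice points than their volume would suggest. There are two sources of waste. First, some boxes contain no points corresponding to fields at all. Second, the remaining boxes meet each orbit many times, in points which differ by integral unipotent transformations. Already when $n = 4$, a box of the second kind can contain $X^{5/4}$ lattice points. In the counting arguments of \cite{Bha05, Bha10}, this repetition is paid for by the decay of Haar measure in the cusp. An algorithm has to find a way not to visit the repeated points.

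Our first main result (Theorem \ref{thm_tabulation}) is that for $n = 4$ and $n = 5$ the set $\cF_n(X)$ can be tabulated, deterministically and unconditionally, in time $X (\log X)^{O(1)}$. The algorithm examines only $O(X)$ candidates. The principal ingredient is Theorem \ref{thm_cells}, which says that one side of each box may be shortened for each positive root of $G$, by the full factor that Haar measure predicts, without losing any orbit. The orbits of the unipotent group are curved, and we prove this using a non-linear form of Babai's nearest plane procedure \cite{Bab86}. We do not have to repeat the long case analysis of the cusp in \cite{Bha10}. Instead we show that a box which can contribute a field must account for as many orbits as it costs to search, so that the bound for the running time follows from the statement of Bhargava's counting theorem.

Our second main result (Theorem \ref{thm_sampling}) is that one can draw a uniformly random primitive field from $\cF_4(X)$ or $\cF_5(X)$ in expected time $(\log X)^{O(1)}$, together with an expected $O(1)$ factorizations of integers of size at most $X$. The factorizations can be avoided if a small deviation from uniformity is allowed. The idea of turning Bhargava's averaging method into a sampling algorithm is due to Gundlach \cite{Gun24}, who carried it out for cubic rings. We use a discrete version of it.

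Both results concern asymptotic complexity. The implied constants that our proofs give are large, and we have not implemented the algorithms.

\subsection{Outline} In \S \ref{sec_boxes}, we construct the boxes and bound their total size. In \S \ref{sec_cells}, we shorten them, and in \S \ref{sec_example} we illustrate the effect of this on one box. The tabulation algorithm is given in \S \ref{sec_tabulation} and the sampling algorithm in \S \ref{sec_sampling}.

\subsection{Notation}

From now on $n \in \{4, 5\}$. A number field is \emph{primitive} if its only proper subfield is $\bQ$. Thus every quintic field is primitive, and a quartic field is primitive exactly when its Galois group is $A_4$ or $S_4$.

We write $|\cdot|$ for the supremum norm on $\bR^k$. Implied constants depend only on $n$ and on choices which are made once and for all, independently of $X$. Time is measured in bit operations on a random access machine.

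\section{Reduction into boxes}\label{sec_boxes}

We first recall what we need from the work of Bhargava and from classical reduction theory. We then combine the two.

\subsection{Background on quartic and quintic rings}

If $n = 4$, let $(r, s, d) = (2, 3, 12)$ and let $V(\bZ)$ be the lattice of pairs of integral ternary quadratic forms. If $n = 5$, let $(r, s, d) = (4, 5, 40)$ and let $V(\bZ) = \bZ^4 \otimes \wedge^2 \bZ^5$. In either case $V$ is a representation of rank $d$ of the group
\[ G = \{ g \in \GL_r \mid \det(g)^2 = 1 \} \times \SL_s. \]
We write $v_1, \dots, v_d$ for the standard coordinates of a vector $v \in V$.

Bhargava associates to each $v \in V(\bZ)$ a commutative ring $R_v$, free of rank $n$ over $\bZ$, whose structure constants are given by fixed integer polynomials in $v$. Its isomorphism class depends only on the $G(\bZ)$-orbit of $v$. Its discriminant $\Delta(v)$ is a $G$-invariant homogeneous polynomial of degree $d$. We write $V^s$ for the locus $\Delta \neq 0$, and we call $v \in V(\bZ)$ \emph{irreducible} if $R_v \otimes \bQ$ is a primitive number field. (When $n = 4$, the term used in \cite{Bha05} is `absolutely irreducible'.)

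\begin{theorem}[Bhargava]\label{thm_bhargava}
\begin{enumerate}
\item If $F$ is a number field of degree $n$, then the vectors $v \in V(\bZ)$ with $R_v \cong \cO_F$ form exactly one $G(\bZ)$-orbit.
\item The set $V^s(\bR)$ is the union of three open orbits of $\bR_{>0} \times G(\bR)$, where $\bR_{>0}$ acts by scaling. The stabilizers are finite.
\item The number of $G(\bZ)$-orbits of irreducible vectors with $|\Delta| \leq X$ is $O(X)$. The number of these for which $R_v$ is not maximal at a given prime $p$ is $O(X / p^2)$, uniformly in $p$.
\item For large $X$, the number of primitive fields in $\cF_n(X)$ is $\gg X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is proved in \cite{Bha04, Bha08}; see also \cite[\S 2]{Bha16} for a uniform summary. For the others, see \cite[\S 2, Theorems 1 and 7, Proposition 23]{Bha05} and \cite[\S 2, Theorems 1 and 6, Proposition 19]{Bha10}.
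\end{proof}

\begin{lemma}\label{lem_congruence}
If $v \in V(\bZ)$ is irreducible, then there is an integer $m \geq 1$ such that every $v' \in v + m V(\bZ)$ is irreducible.
\end{lemma}
\begin{proof}
A subgroup of $S_5$ is primitive if and only if it contains a $5$-cycle. A subgroup of $S_4$ is primitive if and only if it contains both a $3$-cycle and a double transposition. By the Chebotarev density theorem, there are primes $p \nmid \Delta(v)$ whose Frobenius elements act on the complex embeddings of $R_v$ with these cycle types. Take one such prime for each type, and let $m$ be their product. If $v' \equiv v \bmod m$ and $p \mid m$, then $R_{v'} / p \cong R_v / p$. Therefore $p \nmid \Delta(v')$, and the same cycle types occur for $R_{v'}$.
\end{proof}

\subsection{Background on Siegel sets}

Let $\cH$ be the symmetric space of $G(\bR)$. We identify it with the set of pairs of positive definite symmetric matrices of determinant $1$, of sizes $r$ and $s$, with action $g \cdot z = g z \, {}^t g$. This action is transitive and proper. Let $o \in \cH$ be the pair of identity matrices.

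Let $A \subset G(\bR)$ be the group of diagonal elements with positive entries, and let $N \subset G$ be the upper triangular unipotent subgroup. Each point of $\cH$ has a unique expression $\eta a \cdot o$ with $\eta \in N(\bR)$ and $a \in A$. Let $\Phi^+$ be the set of roots of $A$ in $N$. Each $\alpha \in \Phi^+$ corresponds to a position above the diagonal. We write $\eta_\alpha$ for the entry of $\eta \in N$ in this position, and $E_\alpha$ for the corresponding elementary matrix in the Lie algebra of $N$. Then $a E_\alpha a^{-1} = \alpha(a) E_\alpha$, and the action of $E_\alpha$ on $V$ preserves $V(\bZ)$.

A \emph{Siegel set} is a subset of $\cH$ of the form $\omega A_c \cdot o$, where $\omega \subset N(\bR)$ is compact, $c > 0$, and $A_c$ consists of those $a \in A$ such that $\alpha(a) \geq c$ for every simple root $\alpha$. We single out the choice
\[ \omega_0 = \{ \eta \in N(\bR) \mid |\eta_\alpha| \leq 1/2 \text{ for all } \alpha \in \Phi^+ \}, \qquad \mathfrak{S} = \omega_0 A_{1/2} \cdot o. \]

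\begin{proposition}\label{prop_siegel}
\begin{enumerate}
\item We have $N(\bR) = N(\bZ) \omega_0$ and $\cH = G(\bZ) \cdot \mathfrak{S}$.
\item If $\mathfrak{S}'$ is a Siegel set, then only finitely many $\gamma \in G(\bZ)$ satisfy $\gamma \mathfrak{S}' \cap \mathfrak{S}' \neq \emptyset$. In particular, the number of $\gamma \in G(\bZ)$ with $\gamma \cdot z \in \mathfrak{S}'$ is bounded independently of $z \in \cH$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[\S 1, \S 4 and Theorem 15.4]{Bor19}.
\end{proof}

The same definitions and statements apply to the action of $\GL_k(\bZ)$ on positive definite symmetric $k \times k$ matrices, for any $k$.

\subsection{Application to integral orbits}

We pass from $V$ to $\cH$ by means of a reduction covariant, in the sense of \cite{Cre10, Tho24}. In the present case one is easy to construct.

\begin{proposition}\label{prop_covariant}
There is a continuous map $\cR : V^s(\bR) \to \cH$ with the following properties.
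\begin{enumerate}
\item $\cR(\lambda g v) = g \cdot \cR(v)$ for all $\lambda > 0$ and $g \in G(\bR)$.
\item The map $(\cR, |\Delta|) : V^s(\bR) \to \cH \times \bR_{>0}$ is proper.
\item The graph of $\cR$ is a semialgebraic set defined over $\bQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat each of the three open orbits separately. Choose a rational point $w$ in the orbit. Its stabilizer $H$ is finite, and so lies in $G(\bR)$. Rescaling both components of $\sum_{h \in H} h \, {}^t h$ to have determinant $1$ gives a point $z \in \cH$ fixed by $H$. We may therefore define $\cR(\lambda g w) = g \cdot z$. The orbit is homeomorphic to $\bR_{>0} \times G(\bR) / H$, and in these coordinates $(\cR, |\Delta|)$ is the map $(\lambda, g) \mapsto (g \cdot z, \lambda^d |\Delta(w)|)$, which is continuous and proper. The construction can be expressed by a first-order formula with rational coefficients, so the last property follows from quantifier elimination \cite[\S 5.2]{Boc98}.
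\end{proof}

We fix such a map, and call $v \in V^s(\bR)$ \emph{reduced} if $\cR(v) \in \mathfrak{S}$. By Proposition \ref{prop_siegel}, each $G(\bZ)$-orbit in $V^s(\bR)$ contains at least one reduced vector, and only finitely many.

The group $A$ acts on the $j$th coordinate of $V$ through a character $\chi_j$. Let $q = 2^{rs}$.

\begin{defn}
A scale is a pair $\tau = (t, a)$, where $t \in \{1, 2, 4, \dots\}$ and $a \in A$ satisfies $\alpha(a) \in \{1, q, q^2, \dots\}$ for every simple root $\alpha$. We identify $\tau$ with the operator $ta$ on $V(\bR)$, which is diagonal with entries $\tau_j = t \chi_j(a)$. For $C \geq 1$ we define
\[ B(\tau, C) = \{ v \in V(\bR) \mid |v_j| \leq C \tau_j \text{ for all } j \}, \]
and we set
\[ M(\tau) = \prod_{j=1}^d \max(1, \tau_j), \qquad L(\tau) = \prod_{\alpha \in \Phi^+} \alpha(a). \]
\end{defn}

The choice of $q$ ensures that each $\tau_j$ is an integral power of $2$. For fixed $C$, the box $B(\tau, C)$ contains $O(M(\tau))$ points of $V(\bZ)$. The quantity $L(\tau)^{-1}$ is the density of Haar measure at $a$.

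\begin{lemma}\label{lem_reduction}
There is a compact set $\Omega \subset V^s(\bR)$ such that every reduced $v \in V(\bZ)$ lies in $\tau \Omega$ for some scale $\tau = (t, a)$ with $t^d \leq |\Delta(v)|$.
\end{lemma}
\begin{proof}
Write $\cR(v) = \eta a' \cdot o$ with $\eta \in \omega_0$ and $a' \in A_{1/2}$. Let $\tau$ be the scale such that $t^d \leq |\Delta(v)| < (2t)^d$ and $\alpha(a) \leq 2 \alpha(a') < q \alpha(a)$ for every simple root $\alpha$. Then $w = \tau^{-1} v$ satisfies $1 \leq |\Delta(w)| \leq 2^d$ and
\[ \cR(w) = (a^{-1} \eta a)(a^{-1} a') \cdot o. \]
Here $a^{-1} \eta a \in \omega_0$, and $a^{-1} a'$ lies in a fixed compact subset of $A$. The lemma now follows from Proposition \ref{prop_covariant}(2).
\end{proof}

The next lemma measures the repetition of orbits in the sets $\tau \Omega$.

\begin{lemma}\label{lem_multiplicity}
Let $\Omega' \subset V^s(\bR)$ be compact. Then the sum over all scales
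\[ \sum_\tau \frac{\# \{ \gamma \in G(\bZ) \mid \gamma v \in \tau \Omega' \}}{L(\tau)} \]
is bounded independently of $v \in V^s(\bR)$.
\end{lemma}
\begin{proof}
Choose compact sets $\omega' \subset N(\bR)$ and $A' \subset A$ with $\cR(\Omega') \subset \omega' A' \cdot o$. Suppose that $\gamma v \in \tau \Omega'$, where $\tau = (t, a)$. Then
\[ \gamma \cdot \cR(v) = \eta a a' \cdot o, \qquad \eta \in a \omega' a^{-1}, \quad a' \in A'. \]
Write $\eta = \nu \eta_0$ with $\nu \in N(\bZ)$ and $\eta_0 \in \omega_0$, and put $\gamma' = \nu^{-1} \gamma$. The point $\gamma' \cdot \cR(v) = \eta_0 a a' \cdot o$ lies in a Siegel set which depends only on $\Omega'$. By Proposition \ref{prop_siegel}, there are $O(1)$ possibilities for $\gamma'$. Each of these determines $a a'$, so there are $O(1)$ possibilities for $a$. Since $|\Delta(v)| \asymp t^d$, there are $O(1)$ possibilities for $t$. Finally, $a^{-1} \nu a$ lies in the compact set $\omega' \omega_0^{-1}$. This shows that $\nu_\alpha = O(\alpha(a))$ for each $\alpha \in \Phi^+$, so once $\tau$ is given there are $O(L(\tau))$ possibilities for $\nu$.
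\end{proof}

Fix an integer $C_0 \geq 1$ such that $|w| \leq C_0$ for all $w \in \Omega$. If $S \subset \{1, \dots, d\}$, let $V_S \subset V$ be the subspace where the coordinates outside $S$ vanish. The integral points of $B(\tau, C_0)$, and in particular those of $\tau \Omega$, lie in $V_{S(\tau)}$, where
\[ S(\tau) = \{ j \mid C_0 \tau_j \geq 1 \}. \]

\begin{defn}
A set $S \subset \{1, \dots, d\}$ is good if $V_S(\bZ)$ contains an irreducible vector. We write $\cT(X)$ for the set of scales $\tau = (t, a)$ such that $S(\tau)$ is good and $t^d \leq X$.
\end{defn}

\begin{proposition}\label{prop_mass}
\begin{enumerate}
\item Every reduced irreducible $v \in V(\bZ)$ with $|\Delta(v)| \leq X$ lies in $\tau \Omega$ for some $\tau \in \cT(X)$.
\item If $(t, a) \in \cT(X)$, then $|\log a| \ll \log X$. Consequently $\cT(X)$ has $(\log X)^{O(1)}$ elements, and can be listed in time $(\log X)^{O(1)}$.
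\item We have $\sum_{\tau \in \cT(X)} M(\tau) / L(\tau) \ll X$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part follows from Lemma \ref{lem_reduction}, since the vector $v$ itself shows that $S(\tau)$ is good.

For each of the finitely many good sets $S$, fix an irreducible vector $x_S \in V_S(\bZ)$. We claim that if $a \in A$ and $a \neq 1$, then $\chi_j(a) < 1$ for some $j \in S$. Otherwise the vectors $a^{-k} x_S$ ($k \geq 1$) would be bounded, and as they all have the same non-zero discriminant they would lie in a compact subset of $V^s(\bR)$. The points $a^{-k} \cdot \cR(x_S)$ would then lie in a compact subset of $\cH$, contradicting the properness of the action. By the compactness of the unit sphere in the Lie algebra of $A$, there is therefore a constant $\kappa > 0$ such that
\[ \min_{j \in S} \log \chi_j(a) \leq - \kappa |\log a| \]
for all $a \in A$ and all good $S$. Taking $S = S(\tau)$ gives $\kappa |\log a| \leq \log(C_0 t)$ for $\tau \in \cT(X)$. This proves the second part.

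For the third part, let $S$ be good, and let $m$ be the integer attached to $x_S$ by Lemma \ref{lem_congruence}. Since $V^s(\bR)$ is an open cone, we can choose $\lambda > 0$ so large that the cube
\[ \Omega_S = \{ w \in V_S(\bR) \mid |w - \lambda x_S| \leq C_0 m \} \]
is contained in $V^s(\bR)$. If $S(\tau) = S$, then $\tau \Omega_S$ is a box in $V_S(\bR)$ with sides of length $2 C_0 m \tau_j \geq 2m$. The number of its integral points which are congruent to $x_S$ modulo $m$ is at least
\[ \prod_{j \in S} \lfloor 2 C_0 \tau_j \rfloor \geq \prod_{j \in S} C_0 \tau_j \geq M(\tau), \]
and all of these points are irreducible. Let $\Omega'$ be the union of the cubes $\Omega_S$. We have shown that for each $\tau \in \cT(X)$, the set $\tau \Omega'$ contains at least $M(\tau)$ irreducible vectors. These have $|\Delta| \leq C X$, where $C = \sup_{\Omega'} |\Delta|$. Letting $v$ run over representatives for the irreducible orbits with $|\Delta| \leq CX$, we obtain
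\[ \sum_{\tau \in \cT(X)} \frac{M(\tau)}{L(\tau)} \leq \sum_v \sum_\tau \frac{\# \{ \gamma \in G(\bZ) \mid \gamma v \in \tau \Omega' \}}{L(\tau)}. \]
The right-hand side is $O(X)$, by Lemma \ref{lem_multiplicity} and Theorem \ref{thm_bhargava}(3).
\end{proof}

\section{Size reduction}\label{sec_cells}

Proposition \ref{prop_mass} allows us to examine $O(M(\tau) / L(\tau))$ lattice points for each scale $\tau$. In this section we find a set of this size, made up of rectangular boxes, which meets the $N(\bZ)$-orbit of every integral point of $\tau \Omega$.

We begin with a lemma in calculus. When $f$ is linear, its proof is the successive rounding used in \cite{Bab86}. The point is that the error in the $i$th equation is governed by the $i$th mesh size, and not by the coarsest one.

\begin{lemma}\label{lem_rounding}
Let $f = (f_1, \dots, f_k) : \bR^k \times \bR^l \to \bR^k$ be a smooth function of $(u, p)$, with $f(0, p_0) = 0$. Suppose that for each $i = 1, \dots, k$ we have
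\[ \det \left( \frac{\partial f_b}{\partial u_c}(0, p_0) \right)_{i \leq b, c \leq k} \neq 0. \]
Then there are constants $\epsilon, C > 0$ with the following property: if $|p - p_0| \leq \epsilon$ and $\epsilon^{-1} \leq L_1 \leq \dots \leq L_k$, then there exists $u \in \prod_{i=1}^k L_i^{-1} \bZ$ such that $|u| \leq 1$ and
\[ |f_i(u, p)| \leq C / L_i \qquad (i = 1, \dots, k). \]
\end{lemma}
\begin{proof}
For each $i = 1, \dots, k$, the implicit function theorem gives a smooth map $\psi_i$, defined near $(0, p_0) \in \bR^{i-1} \times \bR^l$ and valued in $\bR^k$, whose first $i - 1$ coordinates are $u_1, \dots, u_{i-1}$, and such that for $(u, p)$ near $(0, p_0)$ we have
\begin{equation}\label{eqn_implicit}
f_i(u, p) = \dots = f_k(u, p) = 0 \iff u = \psi_i(u_1, \dots, u_{i-1}, p).
\end{equation}
We also put $\psi_{k+1}(u, p) = u$. Choose $0 < \rho \leq 1 \leq \Lambda$ so that, in the region $|u| \leq \rho$, $|p - p_0| \leq \rho$, the equivalences (\ref{eqn_implicit}) hold and the maps $f, \psi_1, \dots, \psi_{k+1}$ are defined and $\Lambda$-Lipschitz. Let $\epsilon = \rho / ((k+1) \Lambda)$.

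We construct numbers $u_i \in L_i^{-1} \bZ$ one at a time, in such a way that the points $z_i = \psi_i(u_1, \dots, u_{i-1}, p)$ satisfy $|z_i| \leq i \Lambda \epsilon$. This holds for $z_1 = \psi_1(p)$, because $\psi_1(p_0) = 0$. Suppose that $z_i$ has been constructed, where $i \leq k$. Let $u_i^\ast$ be its $i$th coordinate, and let $u_i$ be an element of $L_i^{-1} \bZ$ nearest to $u_i^\ast$. Then $|u_i| \leq \rho$, so $z_{i+1}$ is defined. The functions $f_i, \dots, f_k$ vanish at $(z_i, p)$, and therefore (\ref{eqn_implicit}) shows that
\[ z_i = \psi_{i+1}(u_1, \dots, u_{i-1}, u_i^\ast, p). \]
It follows that $|z_{i+1} - z_i| \leq \Lambda / L_i \leq \Lambda \epsilon$, which completes the inductive step.

The final point $u = z_{k+1} = (u_1, \dots, u_k)$ satisfies $|u| \leq \rho$. Since the $L_i$ are increasing, we have $|u - z_i| \leq k \Lambda / L_i$ for each $i$. Since $f_i(z_i, p) = 0$, this gives $|f_i(u, p)| \leq k \Lambda^2 / L_i$.
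\end{proof}

\begin{defn}\label{def_cell}
Let $C_1 \geq 1$ be an integer, let $\tau = (t, a)$ be a scale, and let $I = \{ \alpha \in \Phi^+ \mid \alpha(a) \geq C_1 \}$. Suppose given:
\begin{enumerate}
\item An injective map $j : I \to \{1, \dots, d\}$ such that $C_1 \tau_{j(\alpha)} \geq \alpha(a)$ for each $\alpha \in I$.
\item For each $\alpha \in I$, a number $y_\alpha \in C_1^{-1} \bZ$ with $|y_\alpha| \leq C_1$.
\end{enumerate}
The associated cell of scale $\tau$ is the box
\[ \left\{ v \in B(\tau, C_1) \;\middle|\; | v_{j(\alpha)} - y_\alpha \tau_{j(\alpha)} | \leq \frac{C_1 \tau_{j(\alpha)}}{\alpha(a)} \text{ for each } \alpha \in I \right\}. \]
\end{defn}

\begin{theorem}\label{thm_cells}
The integer $C_1$ can be chosen so that the following statements hold for every scale $\tau$.
\begin{enumerate}
\item There are $O(1)$ cells of scale $\tau$, and each contains $O(M(\tau) / L(\tau))$ points of $V(\bZ)$.
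\item If $v \in V(\bZ) \cap \tau \Omega$, then there exists $\nu \in N(\bZ)$ such that $\nu v$ lies in a cell of scale $\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part holds for any fixed $C_1$. The number of choices in Definition \ref{def_cell} is bounded. In a given cell, the coordinate $v_{j(\alpha)}$ is confined to an interval of radius $C_1 \tau_{j(\alpha)} / \alpha(a) \geq 1$, so takes at most $3 C_1 \tau_{j(\alpha)} / \alpha(a)$ integer values. Each remaining coordinate $v_j$ takes at most $3 C_1 \max(1, \tau_j)$ integer values. The product of these bounds is $O(M(\tau) / L(\tau))$, because the roots outside $I$ contribute a bounded factor to $L(\tau)$.

To prove the second part, we first work near a point $w^0 \in \Omega$. Let $(\alpha_1, \dots, \alpha_k)$ be an ordered tuple of distinct positive roots, and put
\[ \eta(u) = (1 + u_1 E_{\alpha_1}) \cdots (1 + u_k E_{\alpha_k}) \in N(\bR). \]
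The stabilizer of $w^0$ is finite, so the vectors $E_{\alpha_1} w^0, \dots, E_{\alpha_k} w^0$ are linearly independent. We can therefore choose distinct indices $j_k, j_{k-1}, \dots, j_1$, in this order, so that the minors
\begin{equation}\label{eqn_minors}
\det \left( (E_{\alpha_c} w)_{j_b} \right)_{i \leq b, c \leq k} \qquad (i = 1, \dots, k)
\end{equation}
are non-zero at $w = w^0$. Indeed, the matrix with columns $E_{\alpha_i} w^0, \dots, E_{\alpha_k} w^0$ has rank $k - i + 1$. Its rows $j_{i+1}, \dots, j_k$ are independent by induction, so can be completed to a basis of the row space by one further row $j_i$.

We apply Lemma \ref{lem_rounding} to the functions
\[ f_i(u, w, y) = (\eta(u) w)_{j_i} - y_i, \]
with parameter $p = (w, y)$ and base point $p_0 = (w^0, (w^0_{j_i})_i)$. This gives constants $\epsilon$ and $C$. After decreasing $\epsilon$, we can assume that the minors (\ref{eqn_minors}) are non-zero whenever $|w - w^0| \leq \epsilon$.

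For each of the finitely many tuples of roots, we now cover $\Omega$ by finitely many of the resulting neighbourhoods $|w - w^0| < \epsilon$. We choose $C_1 \geq C_0 + 1$ so that it exceeds each of the constants $\epsilon^{-1}$ and $C$ that occur, and so that
\[ |\eta(u) w| \leq C_1, \qquad |E_\alpha w| \leq C_1 \]
for all tuples, all $w \in \Omega$, all $|u| \leq 1$, and all $\alpha \in \Phi^+$.

Let $\tau = (t, a)$ be a scale, and let $v = \tau w \in V(\bZ)$, where $w \in \Omega$. If $I$ is empty, then $B(\tau, C_1)$ is a cell and we can take $\nu = 1$. Otherwise, order the elements of $I$ as $\alpha_1, \dots, \alpha_k$ so that the numbers $L_i = \alpha_i(a)$ are increasing. Take a neighbourhood in the cover for this tuple which contains $w$, with centre $w^0$ and indices $j_1, \dots, j_k$. Let $y_i$ be an element of $C_1^{-1} \bZ$ nearest to $w^0_{j_i}$; then $|y_i| \leq C_1$ and $|y_i - w^0_{j_i}| \leq \epsilon$. Since $L_1 \geq C_1 \geq \epsilon^{-1}$, Lemma \ref{lem_rounding} gives $u \in \prod_i L_i^{-1} \bZ$ such that
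\begin{equation}\label{eqn_rounded}
|\eta(u) w| \leq C_1, \qquad |(\eta(u) w)_{j_i} - y_i| \leq C_1 / L_i \quad (i = 1, \dots, k).
\end{equation}
The element
\[ \nu = a \eta(u) a^{-1} = (1 + L_1 u_1 E_{\alpha_1}) \cdots (1 + L_k u_k E_{\alpha_k}) \]
lies in $N(\bZ)$, and $\nu v = \tau \eta(u) w$. By (\ref{eqn_rounded}), $\nu v$ satisfies the inequalities defining the cell with data $j(\alpha_i) = j_i$ and $y_{\alpha_i} = y_i$.

It remains to check that these data are permitted, in other words that $C_1 \tau_{j_i} \geq L_i$. This is where we use the integrality of $v$. The $i$th minor in (\ref{eqn_minors}) is non-zero at $w$, so there exists $c \geq i$ with $(E_{\alpha_c} w)_{j_i} \neq 0$. It follows that
\[ (E_{\alpha_c} v)_{j_i} = L_c^{-1} \tau_{j_i} (E_{\alpha_c} w)_{j_i} \]
is a non-zero integer, of absolute value at most $C_1 \tau_{j_i} / L_c$. Hence $C_1 \tau_{j_i} \geq L_c \geq L_i$, as required.
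\end{proof}

We fix this value of $C_1$ for the rest of the paper.

\section{Example: A box of pairs of ternary quadratic forms}\label{sec_example}

Let $n = 4$, and write elements of $V$ as pairs $(Q_1, Q_2)$ of quadratic forms in the row vector $x = (x_1, x_2, x_3)$, with $g \in \SL_3$ acting by $Q(x) \mapsto Q(xg)$. Let $T$ be a large power of $q$, let $X = T^{12}$, and consider the scale $\tau = (t, a)$ given by
\[ t = T, \qquad a = \left( \operatorname{diag}(T, T^{-1}), \operatorname{diag}(T, 1, T^{-1}) \right). \]
The numbers $\tau_j$ are as follows:
\[ \begin{array}{c|cccccc}
 & x_1^2 & x_1 x_2 & x_2^2 & x_1 x_3 & x_2 x_3 & x_3^2 \\ \hline
Q_1 & T^4 & T^3 & T^2 & \boxed{T^2} & \boxed{T} & 1 \\
Q_2 & \boxed{T^2} & \boxed{T} & 1 & 1 & T^{-1} & T^{-2}
\end{array} \]
The subspace $V_{S(\tau)}$ contains the pairs
\begin{equation}\label{eqn_monogenic}
Q_1 = x_3^2 + c_1 x_2 x_3 + c_2 x_2^2 + c_3 x_1 x_2 + c_4 x_1^2, \qquad Q_2 = x_1 x_3 - x_2^2.
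\end{equation}
Their common zeros are the points $(1 : \theta : \theta^2)$ with $\theta^4 + c_1 \theta^3 + c_2 \theta^2 + c_3 \theta + c_4 = 0$. Some of these pairs are irreducible, so $\tau \in \cT(X)$.

We have $M(\tau) = T^{15} = X^{5/4}$, so we cannot afford to search the whole of $B(\tau, C_0)$. The four positive roots take the values $T, T, T^2, T^2$ at $a$, so $L(\tau) = T^6$, and each cell contains only $O(T^9) = O(X^{3/4})$ lattice points. One cell is obtained by matching the roots with the four framed entries and taking each $y_\alpha = 0$, which confines these four coefficients to bounded intervals. On the pairs (\ref{eqn_monogenic}), this amounts to the familiar step of translating $\theta$ by an integer so that its trace is bounded.

\section{A tabulation algorithm}\label{sec_tabulation}

The previous sections supply $O(X)$ candidates which account for every primitive field. We still have to account for the imprimitive quartic fields, and to remove duplicates from the list. The first task needs only Minkowski's convex body theorem.

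\begin{lemma}\label{lem_imprimitive}
Let $\mathcal{I}(X)$ be the set of triples $(D, b, c) \in \bZ^3$, where $D$ is the discriminant of a quadratic field and
\[ D^2 \leq X, \qquad |D| b^2 \leq 4X, \qquad D^2 c^2 \leq 4X, \qquad b \equiv cD \bmod 2. \]
Then $\# \mathcal{I}(X) \ll X$. Every imprimitive field in $\cF_4(X)$ is isomorphic to $\bQ(\sqrt{D}, \sqrt{\beta})$, where $\beta = (b + c \sqrt{D}) / 2$, for some $(D, b, c) \in \mathcal{I}(X)$.
\end{lemma}
\begin{proof}
For each $D$ there are $O(X |D|^{-3/2})$ pairs $(b, c)$, and the first claim follows on summing over $D$. Let $F = k(\sqrt{\beta_0})$ lie in $\cF_4(X)$, where $k$ is quadratic of discriminant $D$. Write $(\beta_0) = \mathfrak{a} \mathfrak{b}^2$ with $\mathfrak{a}$ integral and squarefree. Every prime dividing $\mathfrak{a}$ ramifies in $F / k$, so $D^2 \operatorname{N}(\mathfrak{a}) \leq |D_F| \leq X$. By Minkowski's theorem, there is a non-zero $x \in \mathfrak{b}^{-1}$ such that $\beta = \beta_0 x^2 \in \cO_k$ satisfies
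\[ |\sigma(\beta)| \leq (|D| \operatorname{N}(\mathfrak{a}))^{1/2} \leq (X / |D|)^{1/2} \]
for both embeddings $\sigma : k \to \bC$. This gives the stated bounds for $b$ and $c$.
\end{proof}

For the second task we use lattice reduction.

\begin{lemma}\label{lem_LLL}
For each $k$ there is a Siegel set $\mathfrak{S}_k$ for $\GL_k$ with the following property. Let $Y \geq 2$, and let $z$ be a real symmetric $k \times k$ matrix with eigenvalues in $[Y^{-1}, Y]$. Given the entries of $z$ to $O(\log Y)$ bits of precision, one can find $\gamma \in \GL_k(\bZ)$ with $\gamma z \, {}^t \gamma \in \mathfrak{S}_k$ in time $(\log Y)^{O(1)}$.
\end{lemma}
\begin{proof}
Apply the LLL algorithm \cite{Len82} to a rational Gram matrix $z'$ with $|z - z'| \leq Y^{-c}$, where $c$ is a large constant. After reversing the order of the resulting basis, we obtain $\gamma$ such that $\gamma z' \, {}^t \gamma$ lies in a fixed Siegel set. The vectors of an LLL-reduced basis are at most a constant times as long as the longest vector of the original basis, so the entries of $\gamma$ are $O(Y)$, independently of $c$. If $c$ is large enough, then the Gram--Schmidt coefficients of the new basis with respect to $z$ and $z'$ differ by at most $1$, and the Gram--Schmidt lengths differ by a factor of at most $2$. Thus $\gamma z \, {}^t \gamma$ lies in a fixed, larger, Siegel set.
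\end{proof}

We call a $\bZ$-basis of $\cO_F$ \emph{reduced} if its Gram matrix for the quadratic form $\sum_{\sigma : F \to \bC} |\sigma(x)|^2$ lies in $\mathfrak{S}_n$. By Proposition \ref{prop_siegel} for $\GL_n$, there is a finite set $\Xi \subset \GL_n(\bZ)$, independent of $F$, such that any two reduced bases of $\cO_F$ differ by an element of $\Xi$.

We can now state the algorithm. Its input is the integer $X$.
\begin{enumerate}
\item Use the sieve of Eratosthenes to make a table of the least prime factors of the integers up to $X$.
\item For each $\tau \in \cT(X)$, each cell of scale $\tau$, and each $v \in V(\bZ)$ in this cell: if $0 < |\Delta(v)| \leq X$, add the ring $R_v$ to a list of candidates.
\item If $n = 4$, then for each $(D, b, c) \in \mathcal{I}(X)$ with $\beta \neq 0$, add the ring $\cO_{\bQ(\sqrt{D})}[x] / (x^2 - \beta)$ to the list of candidates.
\item Discard each candidate $R$ for which $F = R \otimes \bQ$ is not a field. Replace each of the others by $\cO_F$, and discard it if $|D_F| > X$.
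\item For each remaining candidate in turn, compute a reduced basis $\mathcal{B}$, and the multiplication tables of the bases $\xi \mathcal{B}$ for $\xi \in \Xi$. If none of these tables has already been output, then output the table of $\mathcal{B}$.
\end{enumerate}

\begin{theorem}\label{thm_tabulation}
Let $n \in \{4, 5\}$. The above deterministic algorithm tabulates $\cF_n(X)$ in time $X (\log X)^{O(1)}$.
\end{theorem}
\begin{proof}
We first show that the output is correct. Let $F \in \cF_n(X)$ be primitive. By Theorem \ref{thm_bhargava}(1), we have $\cO_F \cong R_v$ for some reduced irreducible vector $v$. By Proposition \ref{prop_mass}(1) and Theorem \ref{thm_cells}(2), Step 2 meets the orbit of $v$. If instead $F$ is imprimitive, then Step 3 produces an order in $F$, by Lemma \ref{lem_imprimitive}. After Step 4, the candidates are therefore exactly the rings $\cO_F$ with $F \in \cF_n(X)$, possibly with repetitions.

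Two rings with a common multiplication table are isomorphic, so Step 5 omits no field. Conversely, an isomorphism between two candidates preserves the form $\sum_\sigma |\sigma(x)|^2$, so takes reduced bases to reduced bases. If one of the two has been output, then its table is among those computed for the other. Thus no field is output twice.

We now estimate the running time. Step 1 takes time $X (\log X)^{O(1)}$. By Theorem \ref{thm_cells}(1) and Proposition \ref{prop_mass}(3), the number of vectors examined in Step 2 is
\[ \ll \sum_{\tau \in \cT(X)} M(\tau) / L(\tau) \ll X. \]
By Proposition \ref{prop_mass}(2), there are $(\log X)^{O(1)}$ cells, and each is a product of intervals whose endpoints are rational numbers with $O(\log X)$ bits. Their lattice points can therefore be listed at a cost of $(\log X)^{O(1)}$ each. Step 3 adds $O(X)$ further candidates. All candidates have structure constants of size $X^{O(1)}$, and it suffices to show that each is processed in time $(\log X)^{O(1)}$.

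Each candidate $R$ has non-zero discriminant, so some integral combination of its basis vectors, with bounded coefficients, has separable characteristic polynomial. We decide whether $R \otimes \bQ$ is a field by factoring this polynomial \cite{Len82}. The maximal order can be computed in polynomial time from $R$ and the primes dividing its discriminant \cite{Buc94}. These primes can be read from the table in Step 1. Indeed, the discriminant has absolute value at most $X$ in Step 2, while in Step 3 it is $16 D^2 \operatorname{N}(\beta)$, where $|\operatorname{N}(\beta)| \leq 2X / |D| \leq X$.

In Step 5, the Gram matrix of the computed basis of $\cO_F$ has determinant $|D_F| \geq 1$ and entries of size at most $\exp((\log X)^{O(1)})$. Its entries can be approximated in polynomial time by approximating the roots of a polynomial of degree $n$. Lemma \ref{lem_LLL} therefore gives a reduced basis in time $(\log X)^{O(1)}$. Finally, if the tables already output are stored in a balanced search tree, then each of the $\# \Xi$ searches takes time $(\log X)^{O(1)}$.
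\end{proof}

\begin{remark}
The algorithm uses a finite amount of data which does not depend on $X$, such as the constants $C_0$, $C_1$, $\kappa$, the set $\Xi$, and the list of good sets $S$. We regard these as part of the program. The good sets can be found without any search for irreducible vectors. By Hilbert's irreducibility theorem, $S$ is good exactly when the algebra attached to the generic point of $V_S$ is a field extension of $\bQ(V_S)$ with no intermediate field, and this can be decided by factoring polynomials.
\end{remark}

\section{A sampling algorithm}\label{sec_sampling}

To draw a random field we can use the full boxes, provided that we correct exactly for the repetition of orbits. For this we need a distinguished vector in each orbit. If $v \in V(\bZ)$ and $\Delta(v) \neq 0$, let $v^\ast$ denote the lexicographically least reduced vector in $G(\bZ) v$.

\begin{lemma}\label{lem_canonical}
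Given $v \in V(\bZ)$ with $\Delta(v) \neq 0$, one can compute $v^\ast$, and all $\gamma \in G(\bZ)$ such that $\gamma v = v^\ast$, in time $(\log 2|v|)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $e(v)$ be one of the matrix entries of $\cR(v)$. By Proposition \ref{prop_covariant}(3) and quantifier elimination, each of the conditions `$v$ is reduced' and `$e(v) \leq y$' is a fixed Boolean combination of inequalities between integer polynomials in $(v, y)$. They can therefore be tested at rational points in polynomial time. The truth value of the second condition changes at $y = e(v)$, so $e(v)$ is a root of a non-zero integer polynomial of bounded degree and height $(2|v|)^{O(1)}$. It follows that $|e(v)| \leq (2|v|)^{O(1)}$, and that $e(v)$ can be approximated by bisection.

Both components of $\cR(v)$ have determinant $1$, so Lemma \ref{lem_LLL} applies to them with $Y = (2|v|)^{O(1)}$. Since $s$ is odd, we can change the sign of the resulting element of $\GL_s(\bZ)$ to make its determinant $1$. We obtain $\gamma_0 \in G(\bZ)$ such that $\cR(\gamma_0 v)$ lies in a fixed Siegel set, which we may suppose to contain $\mathfrak{S}$. By Proposition \ref{prop_siegel}, every $\gamma$ for which $\gamma v$ is reduced has the form $\gamma_1 \gamma_0$, with $\gamma_1$ in a fixed finite set. We test each of these.
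\end{proof}

For a scale $\tau = (t, a)$, define
\[ N_\tau = \{ \nu \in N(\bZ) \mid 0 \leq \nu_\alpha < \alpha(a) \text{ for all } \alpha \in \Phi^+ \}. \]
This set has exactly $L(\tau)$ elements. The matrices in $a^{-1} N_\tau a$ have entries in $[0, 1]$, so there is an integer $C_2$, independent of $\tau$, such that
\begin{equation}\label{eqn_containment}
N_\tau \cdot B(\tau, C_0) \subset B(\tau, C_2).
\end{equation}
Let $P(\tau) = \prod_j (2 \lfloor C_2 \tau_j \rfloor + 1)$ be the number of integral points in $B(\tau, C_2)$, and let
\[ Z = \sum_{\tau \in \cT(X)} P(\tau) / L(\tau). \]
We fix an ordering of $\cT(X)$, and consider the following algorithm.
\begin{enumerate}
\item Choose $\tau \in \cT(X)$ with probability $P(\tau) / (L(\tau) Z)$. Then choose $v$ uniformly at random from $V(\bZ) \cap B(\tau, C_2)$.
\item If $v$ is not irreducible, or if $|\Delta(v)| > X$, go to Step 1.
\item Compute $v^\ast$. If $\tau$ is not the first element $\tau'$ of $\cT(X)$ such that $v^\ast \in B(\tau', C_0)$, or if $v \notin N_\tau v^\ast$, go to Step 1.
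\item If $R_v$ is not a maximal order, go to Step 1.
\item Return the field $R_v \otimes \bQ$.
\end{enumerate}

\begin{theorem}\label{thm_sampling}
Let $n \in \{4, 5\}$, and suppose that $\cF_n(X)$ contains a primitive field.
\begin{enumerate}
\item The output of the above algorithm is uniformly distributed on the primitive fields in $\cF_n(X)$. Its expected cost is $O(1)$ factorizations of integers of size at most $X$, together with time $(\log X)^{O(1)}$.
\item Let $2 \leq Y \leq X$, and change Step 4 so that it tests maximality only at the primes $p \leq Y$. Then no factorizations are needed, the expected running time is $Y (\log X)^{O(1)}$, and the output is within total variation distance $O(1/Y)$ of the uniform distribution.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider an orbit of irreducible vectors with $|\Delta| \leq X$, and let $v^\ast$ be its distinguished vector. By Proposition \ref{prop_mass}(1), there is a first $\tau \in \cT(X)$ with $v^\ast \in B(\tau, C_0)$. A given round of the algorithm reaches Step 4 with a vector of this orbit exactly when Step 1 chooses this scale $\tau$ and then a vector of $N_\tau v^\ast$. The stabilizer of $v^\ast$ is finite and $N(\bZ)$ is torsion-free, so $N_\tau v^\ast$ has $L(\tau)$ elements. All of them lie in $B(\tau, C_2)$, by (\ref{eqn_containment}). The probability in question is therefore
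\[ \frac{P(\tau)}{L(\tau) Z} \cdot \frac{L(\tau)}{P(\tau)} = \frac{1}{Z}, \]
which is the same for every orbit. By Theorem \ref{thm_bhargava}(1), the orbits which pass Step 4 are in bijection with the primitive fields in $\cF_n(X)$. The output is therefore uniform.

We have $Z \ll X$ by Proposition \ref{prop_mass}(3), so Theorem \ref{thm_bhargava}(4) shows that the expected number of rounds is $O(1)$. In Step 1 there are $(\log X)^{O(1)}$ scales, and the probabilities are rational numbers with $O(\log X)$ bits. The choices can therefore be made exactly, using fair coins, in expected time $(\log X)^{O(1)}$. Step 2 is carried out by factoring a separable characteristic polynomial as before, and also its cubic resolvent if $n = 4$. Step 3 takes time $(\log X)^{O(1)}$ by Lemma \ref{lem_canonical}, since $v \in N_\tau v^\ast$ if and only if some $\gamma$ with $\gamma v = v^\ast$ satisfies $\gamma^{-1} \in N_\tau$. Step 4 takes time $(\log X)^{O(1)}$ once $\Delta(v)$ has been factored \cite{Buc94}. This proves the first part.

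In the second part, we find the relevant primes by trial division. The modified algorithm chooses uniformly among the irreducible orbits with $|\Delta| \leq X$ which are maximal at every prime $p \leq Y$. By Theorem \ref{thm_bhargava}(3), the number of these which are not maximal is $\ll \sum_{p > Y} X / p^2 \ll X / Y$. The number which are maximal is $\gg X$, and the result follows.
\end{proof}

\end{document}
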